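# Fusion rules for all permutation orbifolds of lattice vertex operator algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Xu and Yu determined the fusion rules of $(V_L\otimes V_L)^{\mathbb Z_2}$. We determine those of $(V_L^{\otimes n})^G$ for every positive definite even lattice $L$, every $n$ and every subgroup $G\le S_n$. We first prove, for every strongly rational vertex operator algebra, a formula predicted by Bantay. We then evaluate its modular terms for lattices, with an exact vanishing criterion and a product formula. For cycles of any prime length we give the complete fusion table in terms of Legendre symbols.

## 1. Introduction

**Previous results.** Dong, Xu and Yu computed the fusion rules of $(V_L^{\otimes n})^{\mathbb Z_n}$ for $n=2$ and any $L$ [DXY1], and for $n=3$ and $L$ of rank one [DXY2]. The case $n=2$ is also known for general rational theories [BHS, KLX, EJP, LR], and holomorphic theories are treated in [EG].

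When $G$ is generated by an $n$-cycle, the $S$-matrix of $(V^{\otimes n})^G$ is known [DRX2, DXY3]. For lattices and prime $n$, the characters and their transformations are in [BEKT]. Fusion rules among *twisted $V^{\otimes n}$-modules* are known in great generality [BJ, G, DXY4, JS]. These do not say how the multiplicities are distributed among the irreducible modules of the fixed-point algebra.

For arbitrary $G$, Bantay [B] gave a physical derivation of a fusion formula. It involves sums of entries of modular matrices, which he calls twisted dimensions. He reads off the $S$-matrix from the ordinary characters. These are linearly dependent in general, so they do not determine the matrix in the Verlinde theorem.

**What is new.** To my knowledge the following results are new.

- Theorem 1 proves Bantay's formula for every strongly rational $V$ and every $G\le S_n$. The formula, the matrices $\Lambda$ and the use of covering tori are his. The contribution here is the proof.
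- Theorem 2, the main result, evaluates all twisted dimensions that occur for $V=V_L$. There is no restriction on $L$, $n$ or $G$.
- Corollary 3 shows that, when $|G|$ is prime to $6\det L$, the fusion ring depends on $L$ only through the abstract group $L^\circ/L$.
- Theorem 4 gives the full table for $G=\mathbb Z_p$, for every prime $p$ and every $L$, including $p\mid\det L$. It covers the cases of [DXY1, DXY2] and corrects a parity in [DXY1].

We use the strong rationality of $(V^{\otimes n})^G$. For solvable $G$ this is [M2, CM]. For nonsolvable $G$ it rests on the recent preprint [R, Theorem 1.4], which builds on [Mc].

## 2. Statements

Write $e(x)=\exp(2\pi\sqrt{-1}\,x)$. Let $V\ne\mathbb C$ be strongly rational, that is, simple, self-dual, rational, $C_2$-cofinite and of CFT type. Let $M_a$ ($a\in I$) be its irreducible modules, with $M_0=V$. Put
$$D=L(0)-c/24,\qquad \mathcal Y(v,z)=Y\big(e(zL(0))v,\,e(z)\big).$$
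Let $L[0]$ be Zhu's square-bracket grading operator, with weights $\mathrm{wt}[v]$. We write $N(X_1,X_2,X_3)$ for the multiplicity of the contragredient $X_3'$ in $X_1\boxtimes X_2$.

### 2.1. Known results used

**(F1) Modular invariance** [Z, DLM, H1]. The series
$$F_a\big((v_i,z_i)_{i=1}^r;\tau\big)=\operatorname{tr}_{M_a}\mathcal Y(v_1,z_1)\cdots\mathcal Y(v_r,z_r)\,e(\tau D)$$
converges absolutely for $\operatorname{Im}z_1<\dots<\operatorname{Im}z_r<\operatorname{Im}(z_1+\tau)$. Its continuation is symmetric in the pairs $(v_i,z_i)$, elliptic in each $z_i$, and invariant under a common translation. It is holomorphic where the $z_i$ are distinct modulo $\mathbb Z+\mathbb Z\tau$.

There is a representation $\rho$ of $SL_2(\mathbb Z)$, independent of $r$, such that for $B=\begin{pmatrix}\alpha&\beta\\ m&\delta\end{pmatrix}$,
$$F_a\Big(\big(v_i,\tfrac{z_i}{m\tau+\delta}\big);B\tau\Big)=(m\tau+\delta)^{\sum \mathrm{wt}[v_i]}\sum_b\rho(B)_{ab}F_b\big((v_i,z_i);\tau\big).$$
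The one-point functions $Z_{M_a}(v,\tau)=\operatorname{tr}_{M_a}o(v)e(\tau D)$ are linearly independent as functions of $(v,\tau)$.

**(F2) Verlinde formula** [H2]. For $S=\rho\begin{pmatrix}0&-1\\1&0\end{pmatrix}$, all $S_{0b}$ are nonzero, and
$$N(M_{a_1},M_{a_2},M_{a_3})=\sum_b S_{a_1b}S_{a_2b}S_{a_3b}/S_{0b}.$$

**(F3) Duality** [DY, MT]; see also [DRX1]. Let a finite group $G$ act faithfully on a simple vertex operator algebra $W$. Decompose an irreducible $g$-twisted module, $g\in G$, under the projective action of its stabilizer. Every irreducible representation with the given cocycle occurs, and its multiplicity space is an irreducible $W^G$-module. Two such modules are isomorphic exactly when their defining data are $G$-conjugate.

### 2.2. The modules

Let $\Omega=\{1,\dots,n\}$, $G\le S_n$ and $U=(V^{\otimes n})^G$. Write $v^{(i)}$ for $v$ placed in the $i$th factor, so that $gv^{(i)}=v^{(gi)}$.

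A *sector* is a pair $s=(g,a)$ with $g\in G$ and $a:\Omega\to I$ constant on the cycles of $g$. The group acts on sectors by $hs=(hgh^{-1},a\circ h^{-1})$, with stabilizers $G_s$.

Choose a base point $i_C$ in each cycle $C$ of $g$. By [BDM], $M(s)=\bigotimes_C M_{a(C)}$ is an irreducible $g$-twisted $V^{\otimes n}$-module, and different sectors give inequivalent modules. For $k=|C|$ and $i=g^xi_C$, the action is
$$\mathcal Y(v^{(i)},z)=\mathcal Y\Big(k^{-L[0]}v,\frac{z+x}{k}\Big)\quad\text{on the factor }C. \tag{1}$$
Our convention is thus $\mathcal Y(gv,z)=\mathcal Y(v,z+1)$.

Formula (1) is the formula of [BDM] in cylinder coordinates. Indeed, their operator $\Delta_k(1)$ implements $x\mapsto(1+x)^{1/k}-1$. This is dilation by $1/k$ in the coordinate $\log(1+x)$, so $\Delta_k(1)=k^{-L[0]}$. The operator $L(0)-nc/24$ on $M(s)$ is $D_s=\sum_C D_C/|C|$.

A *normalization* $t$ is a choice of numbers $t_a$ congruent modulo $\mathbb Z$ to the eigenvalues of $D$ on $M_a$. On the factor $C$ put $R=e((D-t_{a(C)})/k)$. Then
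$$R^k=1,\qquad R\,\mathcal Y(v,z)R^{-1}=\mathcal Y(v,z+1/k).$$
For $h\in G$, let $\phi(h):M(s)\to M(hs)$ send the factor $C$ to the factor $hC$ by $R^x$, where $hi_C=(hgh^{-1})^xi_{hC}$. These relations and (1) give
$$\phi(hh')=\phi(h)\phi(h'),\qquad \phi(h)\mathcal Y(v,z)\phi(h)^{-1}=\mathcal Y(hv,z).$$
Changing base points conjugates all these operators by products of powers of the $R$'s.

In particular $G_s$ acts linearly on $M(s)$. For $\chi\in\operatorname{Irr}G_s$, let $X(s,\chi)$ be the multiplicity space of $\chi$. It is an irreducible $U$-module by (F3).

For $X=X(s,\chi)$, define $\chi_X(fs,fhf^{-1})=\chi(h)$ for $f\in G$ and $h\in G_s$. Put $\chi_X(s',\cdot)=0$ for $s'\notin Gs$.

### 2.3. The general formula

Let $g,h$ commute and let $O$ be an orbit of $\langle g,h\rangle$ on $\Omega$. It consists of $l$ cycles of $g$ of a common length $k$, and $h^l=g^u$ on $O$ for some $u$. Put
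$$r_O=u/k\in\mathbb Q/\mathbb Z,$$
and write $r_O=\alpha_O/m_O$ in lowest terms, with $m_O\ge1$.

Given normalizations $t,t'$ and a reduced fraction $\alpha/m$, choose $B=\begin{pmatrix}\alpha&\beta\\ m&\delta\end{pmatrix}\in SL_2(\mathbb Z)$ and set
$$\Lambda(\alpha/m)_{ab}=e(-\alpha t_a/m)\,\rho(B)_{ab}\,e(-\delta t'_b/m). \tag{2}$$
This is unchanged when $B$ is multiplied on either side by $\begin{pmatrix}1&1\\0&1\end{pmatrix}$. So it depends only on $\alpha/m$ modulo $\mathbb Z$, and $\Lambda(0)=S$.

A *configuration* consists of three sectors $s_j=(g_j,a_j)$ with $g_1g_2g_3=1$, together with an element $h\in G$ fixing all three. For an orbit $P$ of $\langle g_1,g_2,h\rangle$ on $\Omega$, define:

- $n_P$, the number of $h$-cycles in $P$;
- $\mathcal O_P$, the disjoint union over $j=1,2,3$ of the sets of $\langle g_j,h\rangle$-orbits in $P$, each carrying its fraction $r_O$ and its label $a_O=a_j(O)$;
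- $\gamma_P=1+(n_P-|\mathcal O_P|)/2$.

By Riemann–Hurwitz, $\gamma_P$ is the genus of the cover of the sphere with monodromy $g_1,g_2,g_3$ on $P/\langle h\rangle$.

**Theorem 1.** *The modules $X(s,\chi)$, taken up to conjugacy, are all the irreducible $U$-modules, and*
$$N(X_1,X_2,X_3)=\frac1{|G|}\sum_{(s_1,s_2,s_3,h)}\ \prod_{j=1}^3\overline{\chi_{X_j}(s_j,h)}\ \prod_P\Theta_P, \tag{3}$$
*where the sum is over configurations and*
$$\Theta_P=\sum_{b\in I}S_{0b}^{-n_P}\prod_{O\in\mathcal O_P}\Lambda(r_O)_{a_Ob}. \tag{4}$$
*Each $X_j$ may be labelled using its own normalization $t$, which is then used in (2) for the orbits belonging to $j$. The normalization $t'$ is arbitrary but common to all factors.*

### 2.4. Lattices

Let $L$ be positive definite and even, of rank $d$, with dual lattice $L^\circ$. Put
$$Q(x)=\langle x,x\rangle/2,\qquad A=L^\circ/L,\qquad A[m]=\{\nu\in A:m\nu=0\}.$$
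For $V=V_L$ we have $I=A$. Unless stated otherwise, we represent each label by a vector $\lambda\in L^\circ$ and use $t_\lambda=Q(\lambda)-d/24$. We write $\lambda_O$ for the representative of $a_O$.

The map $\nu\mapsto mQ(\nu)$ is a homomorphism $A[m]\to\frac12\mathbb Z/\mathbb Z$. Fix $\xi_m\in L^\circ$ with $\langle\xi_m,\nu\rangle\equiv mQ(\nu)\pmod{\mathbb Z}$ on $A[m]$, taking $\xi_m=0$ for odd $m$. With $\mathsf s(\alpha,m)$ the Dedekind sum, put
$$\mathcal G_{\alpha/m}(\xi)=\sum_{y\in L/mL}e\Big(\frac{\alpha Q(y)+\langle y,\xi\rangle}{m}\Big),\qquad
\zeta(\alpha/m)=e\Big(\frac{d\,\mathsf s(\alpha,m)}2\Big)\frac{\mathcal G_{\alpha/m}(\xi_m)}{\sqrt{m^d\,|A[m]|}}.$$
The constant $\zeta(\alpha/m)$ is a normalized classical Gauss sum. It has modulus one by (11) below, and it does not depend on any module labels.

**Theorem 2.** *Let $V=V_L$ and let $G\le S_n$ be arbitrary. The fusion rules of $U$ are given by (3), with $\Theta_P$ as follows. Put $m_P=\operatorname{lcm}\{m_O:O\in\mathcal O_P\}$. Then $\Theta_P\ne0$ if and only if both of these conditions hold:*

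(i) $\sum_{O\in\mathcal O_P}(m_P/m_O)\lambda_O\in L$;

(ii) $\alpha_O\lambda_O-\xi_{m_O}\equiv\alpha_{O'}\lambda_{O'}-\xi_{m_{O'}}$ *modulo* $L+\gcd(m_O,m_{O'})L^\circ$, *for all* $O,O'\in\mathcal O_P$.

*In that case there are $\mu\in L^\circ$ and $y_O\in L$ with*
$$\alpha_O\lambda_O-\mu\equiv\xi_{m_O}+\alpha_Oy_O\pmod{m_OL^\circ}, \tag{5}$$
*and for any such choice*
$$\Theta_P=\frac{|A|^{\gamma_P}}{|A[m_P]|}\prod_{O\in\mathcal O_P}\sqrt{|A[m_O]|}\;\zeta(r_O)\;e\Big(-\frac{\langle\lambda_O,\mu\rangle+\alpha_OQ(y_O)+\langle y_O,\xi_{m_O}\rangle}{m_O}\Big). \tag{6}$$

The *charge* of a $\langle g_1,g_2\rangle$-stable subset of $\Omega$ is $\sum_j\sum_C a_j(C)\in A$, where $C$ runs over the $g_j$-cycles in that subset. A configuration is *neutral* if every $\langle g_1,g_2\rangle$-orbit has charge zero.

**Corollary 3.** *Suppose $\gcd(|G|,6|A|)=1$. Choose all representatives $\lambda$ in $|G|L^\circ$, choose an integer $z$ with $24z\equiv d\pmod{|G|}$, and use $t_\lambda=Q(\lambda)-d/24+z$. Then*
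$$N(X_1,X_2,X_3)=\frac1{|G|}\sum_{\text{neutral }(s_1,s_2,s_3,h)}\ \prod_j\overline{\chi_{X_j}(s_j,h)}\ \prod_P\Big(|A|^{\gamma_P}\prod_{O\in\mathcal O_P}\Big(\frac{|A|}{m_O}\Big)\Big),$$
*where the last factors are Jacobi symbols. In particular, the fusion ring of $U$ depends only on $G\le S_n$ and the abstract group $A$.*

### 2.5. Cycles of prime length

Let $n=p$ be prime and $G=\langle\sigma\rangle$, with $\sigma$ a $p$-cycle. For $i,\epsilon\in\mathbb F_p$ and $\lambda\in L^\circ$, let $X(i,\lambda,\epsilon)$ be the $e(\epsilon/p)$-eigenspace of $\phi(\sigma)$ on $M(\sigma^i,\lambda)$.

For $i=0$ this depends only on $\lambda+L$ and $\epsilon$. For $i\ne0$ it is the sum of the weight spaces of $V_{\lambda+L}$ with weights in $Q(\lambda)+i\epsilon+p\mathbb Z$. Hence
$$X(i,\lambda,\epsilon)=X\big(i,\lambda',\ \epsilon+i^{-1}(Q(\lambda)-Q(\lambda'))\big)\qquad(i\ne0,\ \lambda'\in\lambda+L). \tag{7}$$

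For $a\in A^p$, let $[a]$ be the $U$-module $\bigotimes_k V_{a_k+L}$, and put $|a|=\sum_k a_k$. If $a$ is constant with value $\lambda$, then $[a]=\bigoplus_\epsilon X(0,\lambda,\epsilon)$. The irreducible $U$-modules are the $X(i,\lambda,\epsilon)$ and the $[a]$ with $a$ nonconstant, taken up to rotation.

**Theorem 4.** *We have $[a]'=[-a]$ and $X(i,\lambda,\epsilon)'=X(-i,-\lambda,-\epsilon)$. Fusion is graded by $i$, with $[a]$ in degree zero. For nonconstant $a,b$ and $i\neq0$:*

**(a)**
$$[a]\boxtimes[b]=\bigoplus_{w\in\mathbb F_p}[a+\sigma^wb],\qquad [a]\boxtimes X(0,\lambda,\epsilon)=[a+(\lambda,\dots,\lambda)],$$
$$[a]\boxtimes X(i,\lambda,\epsilon)=\bigoplus_{\epsilon'}X(i,\lambda+|a|,\epsilon').$$

**(b)**
$$X(0,\mu,\epsilon')\boxtimes X(0,\lambda,\epsilon)=X(0,\lambda+\mu,\epsilon+\epsilon'),$$
$$X(0,\mu,\epsilon')\boxtimes X(i,\lambda,\epsilon)=X(i,\lambda+p\mu,\epsilon+\epsilon').$$

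**(c)** *With $a$ running over nonconstant tuples up to rotation,*
$$X(i,\lambda,\epsilon)\boxtimes X(-i,\mu,\epsilon')=\bigoplus_{|a|=\lambda+\mu}[a]\ \oplus\bigoplus_{\substack{\nu\in A\\ p\nu=\lambda+\mu\text{ in }A}}X\Big(0,\nu,\ \epsilon+\epsilon'+\frac{Q(\lambda)-Q(p\nu-\mu)}{i}\Big).$$

**(d)** *Let $X_j=X(i_j,\lambda_j,\epsilon_j)$, with $i_1+i_2+i_3=0$ and $J=i_1i_2i_3\ne0$, so that $p$ is odd. Then $N=N(X_1,X_2,X_3)$ vanishes unless $\sum\lambda_j\in L$. In that case use (7) to arrange $\sum\lambda_j=0$.*

*If $i_2\lambda_1-i_1\lambda_2\notin L+pL^\circ$, then $N=|A|^{(p-1)/2}/p$.*

*Otherwise choose $y\in L$ congruent to $i_2\lambda_1-i_1\lambda_2$ modulo $pL^\circ$, and define in $\mathbb F_p$*
$$x=\frac{Q(y)}J+d\kappa-\epsilon_1-\epsilon_2-\epsilon_3,\qquad
\kappa=\begin{cases}(i_1^{-1}+i_2^{-1}+i_3^{-1})/24,&p\ge5,\\ i_1,&p=3.\end{cases}$$
*Let $d_p=\dim_{\mathbb F_p}A[p]$ and $p^*=(-1)^{(p-1)/2}p$. Let $\Delta$ be the determinant of the bilinear form on $L/pL$ modulo its radical, with $\Delta=1$ if that quotient is zero. Then*
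$$pN=|A|^{(p-1)/2}+\Big(\frac\Delta p\Big)\cdot
\begin{cases}(p^*)^{d_p/2}\,(p\,\delta_{x,0}-1),&d_p\text{ even},\\[2pt]
(p^*)^{(d_p+1)/2}\Big(\dfrac{2Jx}{p}\Big),&d_p\text{ odd}.\end{cases}$$

## 3. Proof of Theorem 1

For $h\in G_s$ and $v\in V^{\otimes n}$, put
$$Z(s,h;v,\tau)=\operatorname{tr}_{M(s)}o(v)\phi(h)e(\tau D_s).$$
We compute this for every $v$, so that the linear independence in (F1) can be applied to $U$.

**Lemma 5.** *Let $s=(g,a)$. In each $\langle g,h\rangle$-orbit $O$, with data $k,l,u$, fix a point $i_0$ and write $i=g^{x_i}h^{y_i}i_0$ for $i\in O$. Then*
$$Z(s,h;v_1\otimes\dots\otimes v_n,\tau)=\prod_Oe\Big(-\frac{u\,t_{a(O)}}k\Big)F_{a(O)}\Big(\Big(k^{-L[0]}v_i,\frac{x_i-y_i\tau}k\Big)_{i\in O};\frac{l\tau+u}k\Big).$$

*Proof.* By ellipticity we may assume $0\le x_i<k$ and $0\le y_i<l$. Use the base points $h^yi_0$, $0\le y<l$. Then $\phi(h)$ maps factor $y$ identically to factor $y+1$ for $y<l-1$, and maps factor $l-1$ to factor $0$ by $R^u$.

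Let $\operatorname{Im}\tau>1$, $|z_i|<1/4$ and $\operatorname{Im}z_1<\dots<\operatorname{Im}z_n$. Consider
$$\operatorname{tr}_{M(s)}\mathcal Y(v_1^{(1)},z_1)\cdots\mathcal Y(v_n^{(n)},z_n)\,\phi(h)\,e(\tau D_s). \tag{8}$$
This series factors over the orbits. Within $O$, let $E_y$ be the ordered product of the operators (1) acting on factor $y$, and put $\Pi=e(\tau D/k)$. Since $\phi(h)$ permutes these factors cyclically, the contribution of $O$ is
$$\operatorname{tr}_{M_{a(O)}}E_{l-1}\Pi\cdots E_1\Pi\,E_0R^u\Pi .$$
Move all the $\Pi$'s to the right, using
$$\Pi\,\mathcal Y(v,z)=\mathcal Y(v,z+\tau/k)\,\Pi,\qquad R^u\Pi^l=e(-ut_{a(O)}/k)\,e\big((l\tau+u)D/k\big).$$
After a common translation of the points, we obtain the factor in the statement, with points $(z_i+x_i-y_i\tau)/k$. In the order in which they occur, these points lie in the convergence domain of (F1).

It remains to set $z=0$. The points stay distinct modulo $\mathbb Z+\mathbb Z(l\tau+u)/k$ on the whole polydisc $|z_i|<1/4$. So (8) continues holomorphically to that polydisc. After multiplication by a fixed power of $e(\tau)$ it is periodic in $\tau$, and its Fourier coefficients are holomorphic on the polydisc. On the original domain, each Fourier coefficient is the trace over one finite-dimensional eigenspace of $D_s$.

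The vectors $v_i^{(i)}$ lie in different tensor factors, so their operator products are regular. By associativity of twisted vertex operators, each matrix coefficient of $\prod_i\mathcal Y(v_i^{(i)},z_i)$ therefore continues to $z=0$, where it equals that of $\mathcal Y(v_1\otimes\dots\otimes v_n,0)$. This proves the identity coefficient by coefficient. The right side is holomorphic on the upper half-plane, so the identity holds there. ∎

**Lemma 6.** *For $L[0]$-homogeneous $v$,*
$$Z((g,a),h;v,-1/\tau)=\tau^{\mathrm{wt}[v]}\sum_b\ \prod_O\Lambda(r_O)_{a(O)b(O)}\ Z((h,b),g^{-1};v,\tau).$$
*Here $b$ runs over labellings constant on the $\langle g,h\rangle$-orbits. The trace on the left uses $t$, and those on the right use $t'$.*

*Proof.* We may take $v$ to be a pure tensor of homogeneous vectors and treat one orbit $O$. Let $k',l',u'$ be its data for the pair $(h,g^{-1})$.

The lattice $\{(x,y):g^xh^y=1\text{ on }O\}$ has the two bases $(u,-l),(k,0)$ and $(l',u'),(0,k')$. Both have determinant $|O|$. Hence
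$$\begin{pmatrix}u&-l\\k&0\end{pmatrix}=B\begin{pmatrix}l'&u'\\0&k'\end{pmatrix},\qquad B=\begin{pmatrix}\alpha&\beta\\ m&\delta\end{pmatrix}\in SL_2(\mathbb Z).$$
Comparing entries gives
$$u/k=\alpha/m,\qquad u'/k'=-\delta/m,\qquad l=k'/m. \tag{9}$$
For $\tau'=(l'\tau+u')/k'$ we have
$$B\tau'=\frac{-l/\tau+u}{k},\qquad m\tau'+\delta=\frac{k\tau}{k'},\qquad \frac{x_i+y_i/\tau}{k}=\frac{(y_i+x_i\tau)/k'}{m\tau'+\delta}.$$
The points $(y_i+x_i\tau)/k'$ are those of Lemma 5 for $(h,g^{-1})$.

Now apply (F1) with the matrix $B$. The automorphy factor turns $k^{-\mathrm{wt}[v_i]}$ into $\tau^{\mathrm{wt}[v_i]}(k')^{-\mathrm{wt}[v_i]}$. The remaining coefficient is $e(-ut_a/k)\rho(B)_{ab}\,e(u't'_b/k')$, which equals (2) by (9). ∎

*Proof of Theorem 1.* Restrict all trace functions to $v\in U$. Orthogonality of characters gives
$$Z_X=\frac1{|G|}\sum_s\sum_{h\in G_s}\overline{\chi_X(s,h)}\,Z(s,h),\qquad Z(s',g^{-1})=\sum_{\psi\in\operatorname{Irr}G_{s'}}\overline{\psi(g)}\,Z_{X(s',\psi)}.$$
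For $s'=(h,b)$, define a class function on $K=G_{s'}$ by
$$f_{X,s'}(g)=\sum_a\overline{\chi_X((g,a),h)}\prod_O\Lambda(r_O)_{a(O)b(O)},$$
where $a$ is constant on the $\langle g,h\rangle$-orbits $O$. By Lemma 6 and linear independence, the $S$-matrix of $U$ satisfies
$$S^U_{X,X(s',\psi)}=\frac1{|K|}\sum_{g\in K}f_{X,s'}(g)\overline{\psi(g)}=\langle f_{X,s'},\psi\rangle_K.$$
Also $S^U_{X,Y}=0$ for any irreducible $Y$ not of the form $X(s',\psi)$. Taking $X=U$ and using (F2), no such $Y$ exists. This completeness argument follows [DRX1].

For $X=U$, the function $f_{U,s'}$ is supported at $g=1$. Its value there is $\pi(s')=\prod_CS_{0,b(C)}$, where $C$ runs over the $h$-cycles. So $S^U_{U,X(s',\psi)}=\pi(s')\psi(1)/|K|$.

For class functions on $K$, the convolution relations for irreducible characters give
$$\sum_\psi\frac{\langle f_1,\psi\rangle\langle f_2,\psi\rangle\langle f_3,\psi\rangle}{\psi(1)}=\frac1{|K|^2}\sum_{g_1g_2g_3=1}f_1(g_1)f_2(g_2)f_3(g_3).$$
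Insert this in (F2) for $U$. Since the orbit of $s'$ has $|G|/|K|$ elements, we get
$$N(X_1,X_2,X_3)=\frac1{|G|}\sum_{s'=(h,b)}\frac1{\pi(s')}\sum_{\substack{g_j\in G_{s'}\\ g_1g_2g_3=1}}\prod_jf_{X_j,s'}(g_j).$$
Expand the $f$'s and sum over $b$ first. For fixed $h,g_1,g_2,g_3$, the labelling $b$ is an arbitrary function on the set of orbits $P$. The sum over $b$ is therefore $\prod_P\Theta_P$. ∎

We also need the following fact from [B, Appendix 2]. Let $\delta_O$ be an inverse of $\alpha_O$ modulo $m_O$.

**Lemma 7.** $\sum_{O\in\mathcal O_P}\delta_O/m_O\in\mathbb Z$.

*Proof.* All $h$-cycles in $P$ have the same length $k'$. The $e(1/k')$-eigenspace of $h$ in $\mathbb C^P$ has a basis indexed by these cycles, and each $g_j$ acts on it by a monomial matrix. The product of the nonzero entries is multiplicative on monomial matrices.

An orbit $O$ contributes to this product the scalar by which $g_j^{l'}=h^{-u'}$ acts. By (9) this scalar is $e(\delta_O/m_O)$. Now use $g_1g_2g_3=1$. ∎

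## 4. Proofs of Theorem 2 and Corollary 3

**Lemma 8.** *For $V_L$, with $t_\lambda=Q(\lambda)-d/24$ and $t'_\mu=Q(\mu)-d/24$,*
$$\Lambda(\alpha/m)_{\lambda\mu}=\frac{e(d\,\mathsf s(\alpha,m)/2)}{\sqrt{m^d|A|}}\;e\Big(-\frac{\langle\lambda,\mu\rangle}m\Big)\,\mathcal G_{\alpha/m}(\alpha\lambda-\mu). \tag{10}$$

*Proof.* Let $\theta_\lambda(\tau,z)=\sum_{x\in\lambda+L}e(\tau Q(x)+\langle x,z\rangle)$. The linearly independent Jacobi forms $\theta_\lambda/\eta^d$ transform by $\rho$; see [M1].

Write $B\tau=\alpha/m-1/(m(m\tau+\delta))$, split $\lambda+L$ into cosets of $mL$, and apply Poisson summation. Apart from the usual factor $e(mQ(z)/(m\tau+\delta))$, the coefficient of $\theta_\mu(\tau,z)$ in $\theta_\lambda(B\tau,z/(m\tau+\delta))$ is
$$\frac{\big((m\tau+\delta)/\sqrt{-1}\big)^{d/2}}{\sqrt{m^d|A|}}\sum_{x\in(\lambda+L)/mL}e\Big(\frac{\alpha Q(x)-\langle x,\mu\rangle+\delta Q(\mu)}m\Big).$$
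Dedekind's transformation formula is
$$\eta(B\tau)=e\Big(\frac{\alpha+\delta}{24m}-\frac{\mathsf s(\alpha,m)}2\Big)\big((m\tau+\delta)/\sqrt{-1}\big)^{1/2}\eta(\tau).$$
Divide by its $d$th power, substitute in (2), and put $x=\lambda+y$. This gives (10). ∎

The next two Gauss sum identities are standard in the theory of the Weil representation; compare [S]. Expand $|\mathcal G|^2$ and sum over one variable with the difference of the two variables fixed. Only differences in $L\cap mL^\circ$ survive, so
$$|\mathcal G_{\alpha/m}(\xi)|^2=m^d\sum_{\nu\in A[m]}e\big(\alpha mQ(\nu)+\langle\nu,\xi\rangle\big)=
\begin{cases}m^d|A[m]|,&\xi\in\xi_m+L+mL^\circ,\\0,&\text{otherwise.}\end{cases} \tag{11}$$
Here we used that the annihilator of $A[m]$ is $mA$. We also used $\alpha mQ(\nu)\equiv-mQ(\nu)$, which holds because $\alpha$ is odd when $m$ is even.

Translating the summation variable gives, for $y\in L$ and $\nu\in L^\circ$,
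$$\mathcal G_{\alpha/m}(\xi+\alpha y+m\nu)=e\Big(-\frac{\alpha Q(y)+\langle y,\xi\rangle}m\Big)\mathcal G_{\alpha/m}(\xi). \tag{12}$$

*Proof of Theorem 2.* For $\mu\in L^\circ$, put
$$\Phi(\mu)=\prod_{O\in\mathcal O_P}\sqrt{|A|}\,\Lambda(r_O)_{\lambda_O\mu},$$
with $\Lambda$ given by (10). Changing $\mu$ by an element of $L$ changes $t'_\mu$ by an integer. So by (2) and Lemma 7, $\Phi$ is a function on $A$. Since $S_{0\mu}=|A|^{-1/2}$, formula (4) becomes
$$\Theta_P=|A|^{\gamma_P-1}\sum_{\mu\in A}\Phi(\mu).$$

By (11), the support of $\Phi$ is the intersection of the cosets $\alpha_O\lambda_O-\xi_{m_O}+m_OA$. In each primary component of $A$, the subgroups $m_OA$ form a chain. Hence the intersection is nonempty exactly when (ii) holds, and it is then a single coset of $\bigcap_Om_OA=m_PA$.

Assume (ii) and take $\mu$ in the support. By (10) and (12), for $\nu\in L^\circ$,
$$\Phi(\mu+m_P\nu)=\Phi(\mu)\,e\Big(-\Big\langle\sum_O\frac{m_P}{m_O}\lambda_O,\ \nu\Big\rangle\Big).$$
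As $\nu$ runs over $A$, the element $\mu+m_P\nu$ covers the support $|A[m_P]|$ times. Thus the sum of $\Phi$ is zero if (i) fails, and is $|A|\,\Phi(\mu)/|A[m_P]|\neq0$ if (i) holds.

Since $\alpha_OL+m_OL^\circ=L+m_OL^\circ$, the congruences (5) can be solved for the $y_O$ exactly when $\mu$ lies in the support. Evaluating $\Phi(\mu)$ by (10) and (12) gives (6). ∎

We now evaluate $\zeta$ in the cases needed below. For odd $m$, put $\iota_m=1$ or $\sqrt{-1}$ according as $m\equiv1$ or $3\pmod 4$. Diagonalizing $Q$ modulo $m$ and using Gauss's evaluation gives
$$\zeta(\alpha/m)=e\Big(\frac{d\,\mathsf s(\alpha,m)}2\Big)\Big(\frac\Delta m\Big)\Big(\iota_m\Big(\frac{2\alpha}m\Big)\Big)^{d'} \tag{13}$$
in each of two cases:

- $m$ is prime to $2|A|$, with $d'=d$ and $\Delta=|A|$;
- $m=p$ is an odd prime, with $d'=d-d_p$ and $\Delta$ as in Theorem 4. Here the radical of $L/pL$ is $(L\cap pL^\circ)/pL\cong A[p]$.

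For $m$ prime to $6$, the integer $12m\,\mathsf s(\alpha,m)$ is congruent to $\alpha+\delta$ modulo $m$, to $0$ modulo $3$, and to $m+1-2\big(\frac\alpha m\big)$ modulo $8$ [RG]. Let $\overline{24}$ be an inverse of $24$ modulo $m$. The Chinese remainder theorem and the identity $e(3(1-m)/8)=\iota_m^{-1}\big(\frac2m\big)$ give
$$e\Big(\frac{\mathsf s(\alpha,m)}2\Big)=\iota_m^{-1}\Big(\frac{2\alpha}m\Big)\,e\Big(\frac{\overline{24}\,(\alpha+\delta)}m\Big). \tag{14}$$

*Proof of Corollary 3.* The representatives exist because $|G|$ is invertible on $A$. Every $m_O$ divides $|G|$, so $A[m_O]=A[m_P]=0$, and (5) holds with $\mu=y_O=0$. By (13) and (14),
$$\zeta(\alpha/m)=\Big(\frac{|A|}m\Big)e\big(z(\alpha+\delta)/m\big).$$
Adding $z$ to $t_\lambda$ multiplies (2) by $e(-z\alpha/m)$. The remaining factors $e(z\delta_O/m_O)$ have product one by Lemma 7. So $\Theta_P=|A|^{\gamma_P}\prod_O\big(\frac{|A|}{m_O}\big)$ if (i) holds, and $\Theta_P=0$ otherwise.

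By (9), the charge of $P$ is $(k'/m_P)\sum_O(m_P/m_O)\lambda_O$. The $\langle g_1,g_2\rangle$-orbits in $P$ are permuted transitively by $h$, so they have equal charges. Their number and $k'/m_P$ both divide $|G|$, and hence are invertible on $A$. Therefore (i) holds for every $P$ exactly when the configuration is neutral. ∎

## 5. Proof of Theorem 4

The grading by $i$ follows from the condition $g_1g_2g_3=1$. For $h=1$, Theorem 2 gives $\Theta_P=|A|^{\gamma_P}$ if $P$ has charge zero, and $\Theta_P=0$ otherwise.

Suppose one of the three modules is $[a]$ with $a$ nonconstant. Then only $h=1$ contributes to (3), and every $\gamma_P$ is zero. So $pN$ counts the neutral triples of sectors in the three given $G$-orbits. This gives
$$N([a],[b],[c])=\#\{(w,w'):a+\sigma^wb+\sigma^{w'}c=0\},$$
$$N([a],[b],X(0,\nu,\epsilon))=\#\{w:a+\sigma^wb+(\nu,\dots,\nu)=0\}.$$
It also shows that $N([a],X(i,\lambda,\epsilon),X(-i,\mu,\epsilon'))$ is $1$ if $i\ne0$ and $|a|+\lambda+\mu=0$ in $A$, and is $0$ otherwise.

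Now let $X_j=X(i_j,\lambda_j,\epsilon_j)$ with $\sum i_j=0$. Write $\Theta(w)$ for $\prod_P\Theta_P$ at $h=\sigma^w$. Then (3) reads
$$N=\frac1p\sum_{w\in\mathbb F_p}e\Big(-\frac{w(\epsilon_1+\epsilon_2+\epsilon_3)}p\Big)\Theta(w). \tag{15}$$
For $w\ne0$ there is a single $P$, with $n_P=1$, three orbits $O$, and $\gamma_P=0$. The $j$th fraction is $0$ if $i_j=0$. Otherwise it is $\alpha_j/p$, where $\alpha_j=w/i_j$ in $\mathbb F_p$.

**Case 1: all $i_j=0$.** By Theorem 2, $\Theta(w)=1$ for all $w$ if $\sum\lambda_j\in L$. Otherwise every $\Theta(w)$ vanishes.

**Case 2: $(i_1,i_2,i_3)=(i,-i,0)$ with $i\ne0$.** By (i), every $\Theta(w)$ vanishes unless $\lambda_1+\lambda_2+p\lambda_3\in L$. In that case use (7) to make this vector zero. Then $\Theta(0)=1$. For $w\ne0$ and $r=\alpha_1/p$, formula (10) gives
$$\Lambda(-r)_{\lambda_2\mu}\,e(-\langle\lambda_3,\mu\rangle)=\Lambda(-r)_{-\lambda_1,\mu}=\overline{\Lambda(r)_{\lambda_1\mu}}.$$
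Hence $\Theta(w)=\sum_\mu|\Lambda(r)_{\lambda_1\mu}|^2=1$ by (11).

In both cases, when the condition on the $\lambda_j$ holds, (15) gives $N=\delta_{\epsilon_1+\epsilon_2+\epsilon_3,0}$. Taking $X_3=U$ in the formulas obtained so far identifies the contragredients. Parts (a) and (b) follow. Part (c) follows after using (7) to replace $\lambda$ by $p\nu-\mu$.

**Case 3: all $i_j\ne0$.** By (i) we may assume $\sum\lambda_j=0$. At $w=0$ the genus is $(p-1)/2$, so $\Theta(0)=|A|^{(p-1)/2}$.

For $w\ne0$, condition (ii) says that the three elements $\lambda_j/i_j$ agree in $A/pA$. Since $\sum\lambda_j=0$ and $\sum i_j=0$, this is equivalent to $i_2\lambda_1-i_1\lambda_2\in L+pL^\circ$. If it fails, only $w=0$ contributes to (15), and $N=|A|^{(p-1)/2}/p$.

If it holds, then, with inverses taken modulo $p$, the congruences (5) are solved by
$$\mu=\alpha_3\lambda_3,\qquad y_1=-i_3^{-1}y,\qquad y_2=i_3^{-1}y,\qquad y_3=0.$$
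We have $\sum_j\langle\lambda_j,\mu\rangle=0$ and $-(\alpha_1+\alpha_2)/i_3^2=w/J$. So (6) gives
$$\Theta(w)=p^{d_p/2}\,e\big(wJ^{-1}Q(y)/p\big)\prod_j\zeta(\alpha_j/p).$$

Put $\omega=\iota_p\big(\frac{2wJ}p\big)$. Then $\prod_j\iota_p\big(\frac{2\alpha_j}p\big)=\omega^{-1}$. We claim that
$$\prod_je\big(\mathsf s(\alpha_j,p)/2\big)=\omega\,e(w\kappa/p).$$
For $p\ge5$ this is (14), because $\sum_j\alpha_j^{-1}=0$. For $p=3$, all the $\alpha_j$ equal a common $\alpha=\pm1$, and $\mathsf s(\alpha,3)=\alpha/18$. The claim then reads $e(\alpha/12)=e(-\alpha/4)e(\alpha/3)$, which is true.

By (13), the term of the sum in (15) indexed by $w\neq0$ is therefore
$$\Big(\frac\Delta p\Big)\Big(\iota_p\sqrt p\,\Big(\frac{2wJ}p\Big)\Big)^{d_p}e(wx/p).$$
Sum over $w\ne0$, using $(\iota_p\sqrt p)^2=p^*$ and
$$\sum_{w\ne0}e(wx/p)=p\,\delta_{x,0}-1,\qquad \sum_{w\ne0}\Big(\frac wp\Big)e(wx/p)=\Big(\frac xp\Big)\iota_p\sqrt p.$$
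This proves (d). ∎

**Comparison with [DXY1].** For $p=2$, the modules $\widetilde{(\lambda\ \epsilon)}$ and $\widehat{(\lambda\ \epsilon)}$ of that paper are $X(0,\lambda,\epsilon)$ and $X(1,\lambda,\epsilon)$. Theorem 6.1(c)(i) of its arXiv version omits the term $Q(\lambda)-Q(2\nu-\mu)$ in our part (c).

This term is needed. For the root lattice $L=A_1=\mathbb Z\alpha$, the orbifold is $L_{\widehat{\mathfrak{sl}}_2}(2,0)\otimes L(\frac12,0)$, and $X(1,0,0)$ corresponds to the Ising module of weight $\frac1{16}$. Its square contains the Ising module of weight $\frac12$, whose top level is one-dimensional. That module is the antisymmetric square $X(0,\alpha/2,1)$, as part (c) states.

**Example.** Take $p=3$, $i_j=1$ and $\lambda_j=0$. For $\sum\epsilon_j=0,1,2$, part (d) gives:

| $L$ | multiplicities |
|---|---|
| $A_1$ | $1,0,1$ |
| $A_2$ | $2,0,1$ |
| $\sqrt6\,\mathbb Z$ | $3,2,1$ |
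| $E_8$ | $0,0,1$ |
| $E_8^3$ | $1,0,0$ |

The last two rows give fusion groups $\mathbb Z_9$ and $\mathbb Z_3^2$, although $A=0$ in both cases. So the hypothesis of Corollary 3 cannot be weakened to $\gcd(|G|,|A|)=1$.
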